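\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,slashed}
\usepackage[margin=2.4cm]{geometry}
\newcommand{\as}{\alpha_s}
\newcommand{\ep}{\epsilon}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\T}{{\bf T}}
\newcommand{\ca}{\mathsf{a}}
\newcommand{\cb}{\mathsf{b}}
\newcommand{\cd}{\mathsf{d}}
\newcommand{\ce}{\mathsf{e}}
\newcommand{\cM}{\mathsf{M}}
\newcommand{\cN}{\mathsf{N}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{\bf Linear Mass Corrections to\\
Inclusive Charmed-Meson Production\\ at the CERN LHC}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Charm-mass corrections to the inclusive $D$-meson spectrum at large transverse
momentum are generally taken to be of order $m^2/p_T^2$. Using the expansion by
regions, we show that this is true through next-to-next-to-leading order and
fails at the following order. Coulomb scattering of a soft charm antiquark on an
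incoming parton produces a term $\as^5\,(m/p_T)\ln(p_T^2/m^2)$. We give its
coefficient in closed form for all light-parton channels, with full color and
angular dependence. It is contained neither in the general-mass
variable-flavor-number scheme at next-to-leading order nor in NNLO+NNLL
predictions, and it can be added to both.
\end{abstract}

\section{Introduction}

The LHC experiments have measured $D$-meson spectra at central and forward
rapidities, and up to transverse momenta $p_T$ of 100~GeV \cite{data}. Over much
of this range $p_T$ is well above the charm-quark mass $m$. It is therefore
important to know how quickly the mass effects die out.

The fixed-flavor-number scheme (FFNS) keeps the exact dependence on $m$ at a
given order in $\as$ \cite{ffns}. The zero-mass variable-flavor-number scheme
(ZM-VFNS) resums the logarithms $\ln(p_T^2/m^2)$ and drops all powers of $m/p_T$.
The general-mass scheme (GM-VFNS) restores these powers at fixed order. Kniehl,
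Kramer, Schienbein and Spiesberger used it to predict charmed-hadron production
at the LHC at next-to-leading order (NLO), i.e.\ with mass corrections through
$O(\as^3)$ \cite{KKSS}. The FONLL and SACOT-$m_T$ schemes have the same accuracy
\cite{FONLL,HP}. The most accurate calculations of open heavy-flavor spectra,
carried out for bottom, are at next-to-next-to-leading order (NNLO)
\cite{CDGKM} and at NNLO with next-to-next-to-leading-logarithmic (NNLL)
resummation \cite{CGMP}. They contain the mass corrections through $O(\as^4)$ in
numerical form. Power corrections to related observables have been isolated
numerically through $O(\as^3)$ \cite{PC}.

The terms missing from the ZM-VFNS are described in Ref.~\cite{KKSS} as being of
order $m^2/p_T^2$. The same remainder is usually quoted for fragmentation at
large $p_T$ \cite{NQS}. The purpose of this article is to test that power
counting and to find the leading mass correction beyond the known orders. We show
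that terms linear in $m/p_T$ cancel through $O(\as^4)$ but not at $O(\as^5)$
(N$^3$LO), and we calculate the logarithmically enhanced part of the N$^3$LO
term. The result is given in Eqs.~(\ref{main})--(\ref{Fgg}). We do not calculate
the non-logarithmic part.

Several earlier observations are related to ours. Linear mass terms are known in
moments of fragmentation spectra in $e^+e^-$ annihilation, where slow heavy
quarks are themselves counted \cite{NW}. For inclusive radiation from a single
color dipole, terms linear in a gluon mass cancel \cite{dipole}, and our argument
for two directions in Sec.~\ref{sec:odd} is of the same type. A cancellation was
recently found also for heavy-quark pair production in a non-Abelian model
\cite{FHMT}. Odd powers of a quark mass do occur in non-planar two-loop
integrals. In the amplitude for $gg\to HH$ they start at $m_t^3$ and enter only
the imaginary part \cite{DMSW}. Finally, Coulomb (Glauber) phases between
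incoming partons are known to violate color coherence
\cite{FKS,CdFR,BHJNS}. In those works, too, a real effect needs two phases. To
our knowledge, a linear mass term in the inclusive spectrum at large $p_T$ has
not been found before.

\section{Setup and Input}

We consider $a(p_1)+b(p_2)\to c(p_3)+X$ in the FFNS, with massless incoming
partons $a,b=g,q,\bar q$, and define
\begin{equation}
s=2p_1\cdot p_2,\qquad t=-2p_1\cdot p_3,\qquad u=-2p_2\cdot p_3,\qquad
\lambda=m/p_T .
\end{equation}
The cross section is folded with smooth parton distribution functions (PDFs) and
expanded in $\lambda$ at fixed $p_T$ and rapidity $y$. Up to logarithms,
\begin{equation}
d\hat\sigma=d\hat\sigma^{(0)}+d\hat\sigma^{\rm lin}+O(\lambda^2).
\end{equation}
Here $d\hat\sigma^{(0)}$ is the massless limit, which the ZM-VFNS reproduces, and
$d\hat\sigma^{\rm lin}$ is $\lambda$ times a polynomial in $\ln\lambda$. We use
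the following input.

\medskip\noindent
(i) We expand by regions \cite{BS} in $4-2\ep$ dimensions. Rapidity divergences
are regulated analytically, and scaleless integrals vanish. In light-cone
components and in units of $p_T$, a loop or phase-space momentum can be hard,
hard-collinear $(1,\lambda,\lambda^{1/2})$, collinear $(1,\lambda^2,\lambda)$ or
soft $(\lambda,\lambda,\lambda)$. We also allow for Glauber exchange. It is
contained in the other regions unless it is pinched by a splitting of an incoming
parton \cite{BHJNS}. Modes of virtuality below $m^2$ are massless and are not
measured, so their integrals are scaleless. Configurations with two separate hard
scatterings are suppressed by at least $\lambda^2$. (The three-loop Landshoff
region \cite{GHJM} is of order $\lambda^3$.) As usual with this method, we assume
that the list of regions is complete.

\medskip\noindent
(ii) The massive cross section is finite after renormalization and mass
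factorization \cite{CSS}.

\medskip\noindent
(iii) Soft gluons couple to each energetic direction $n_j$ through a Wilson line.
The leading coupling of a soft quark is suppressed by $\lambda^{1/2}$ and converts
an energetic gluon into an energetic quark or vice versa \cite{BCDF}. The soft
quark field then sits on the light ray along $n_j$, in the past for an incoming
parton and in the future for an outgoing one.

\medskip\noindent
(iv) The infrared poles of a massless one-loop amplitude \cite{Catani} include
the phase
\begin{equation}
\frac{i\as}{2\ep}\Big(\frac{\mu^2}{s}\Big)^{\ep}
\big(\T_1\cdot\T_2+\T_3\cdot\T_4\big)
=\frac{i\as}{2\ep}\Big(\frac{\mu^2}{s}\Big)^{\ep}
\Big[2\,\T_1\cdot\T_2+\frac{C_1+C_2-C_3-C_4}{2}\Big],
\label{catani}
\end{equation}
acting on the $2\to2$ Born amplitude. The $\T_i$ are color charges and
$C_i=\T_i^2$. All other poles are real.

\medskip\noindent
(v) A parton that crosses the field of a light-like charge at transverse distance
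$r$ keeps its light-cone momentum and helicity, and its wave function is
multiplied by the eikonal phase \cite{BKS}. To first order this factor is
\begin{equation}
w(r)=1+i\as\,\T\cdot\T'\,(\ln r^2+{\rm const}),
\label{eik}
\end{equation}
where $\T$ and $\T'$ are the two charges. For $\ep\neq0$ the bracket is a real
multiple of $r^{2\ep}/\ep$.

\section{Analytic Results}

We first state the outcome. At orders $\as^2$, $\as^3$ and $\as^4$,
\begin{equation}
d\hat\sigma^{\rm lin}=0
\label{zero}
\end{equation}
in every channel. At order $\as^5$ there is at most one power of the logarithm.
Its coefficient has Born kinematics, $s+t+u=0$, and is given by
\begin{equation}
\frac{d\hat\sigma^{\rm lin}_{ab}}{dt}\bigg|_{\log}
=\frac{\pi^2\as^5}{s^2}\,\frac{m}{p_T}\,\ln\frac{p_T^2}{m^2}\;F_{ab}(s,t,u).
\label{main}
\end{equation}
For three colors,
\begin{align}
F_{gq}&=-\frac{(s^2+u^2)(37s+55u)}{1296\,s\,t^2},\qquad
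F_{g\bar q}=-\frac{(s^2+u^2)(17s+35u)}{1296\,s\,t^2},
\label{Fgq}\\[1ex]
F_{gg}&=\frac{9}{64}\,\frac{(3s+u)(s^3-u^3)}{s\,u\,t^2}
+\frac{t\,(126s+247u)}{1152\,s\,u}+(t\leftrightarrow u).
\label{Fgg}
\end{align}
The functions $F_{qg}$ and $F_{\bar qg}$ follow by $t\leftrightarrow u$, and
$F_{ab}=0$ if there is no incoming gluon. For an observed $\bar c$ one exchanges
$q$ and $\bar q$. These statements are derived in
Secs.~\ref{sec:odd}--\ref{sec:color}.

\subsection{Where odd powers of the mass can arise}
\label{sec:odd}

After the spin sums, every integrand depends on $m$ only through $m^2$. An odd
power must therefore come from an integration.

In a collinear sector, each odd power of $\lambda$ comes with an odd number of
transverse momenta in the numerator. The denominators are unchanged when all
transverse momenta of the sector are reversed, so these terms integrate to zero.
The same reflection removes half-integer powers in a hard-collinear sector. If
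Glauber exchange links the two beam sectors, we reverse both together. A linear
term thus needs a soft integration.

Next take a soft integral, with any number of loops, whose denominators involve
only two directions $n$ and $n'$. Decompose the numerator into components along
$n$, along $n'$, and transverse to both. Let a term be homogeneous of degrees
$N$ and $N'$ in the two light-cone components, with the eikonal denominators
included, and of degree $N_\perp$ in the transverse ones. Quadratic propagators
and the measure have even mass dimension, so the power of $m$ equals
$N+N'+N_\perp$ modulo two. If this is odd, there are two cases.
\begin{itemize}
\item $N_\perp$ is odd, and the term vanishes by reflection.
\item $N-N'$ is odd and hence nonzero. The integral over the common rapidity
$\eta$ of the soft momenta is $\int d\eta\,e^{(N-N')\eta}$, which is scaleless.
\end{itemize}
This holds for all $\ep$, also with additional weights such as
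$(n\cdot k)^{-\ep}$.

A linear term therefore needs a soft subgraph that depends on \emph{three}
directions. A single soft line has only two ends, and so does a soft gluon with a
charm-loop insertion. This proves Eq.~(\ref{zero}) through NLO.

At NNLO, soft integrals without a massive line are scaleless, and two open soft
quark lines cost $\lambda^2$. What remains is one open soft charm line, ending on
legs $i$ and $j$, together with one soft gluon. By (iii) this is already of order
$\lambda$. All other factors, including the kinematics of the observed quark, can
be taken at leading power. If the gluon joins two Wilson lines, the integral over
the charm momentum $k$ still involves only $n_i\cdot k$ and $n_j\cdot k$, and it
vanishes as above. Hence the gluon must join the soft charm line to a third leg
$l$, with $i$, $j$ and $l$ all different.

\subsection{The two-loop soft term}
\label{sec:soft}

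We sum over all cuts and attach the gluon to leg $l$ on both sides of the cut.
Initial and final colors are summed, so the two attachments have the same color
factor and opposite signs. Their time-ordered and cut propagators combine into
the retarded propagator. The sum is therefore the two-point function of the charm
field in the classical retarded field of leg $l$.

If $l$ is outgoing, its points are later than, or spacelike to, the points on all
other legs, and the sum vanishes by causality. If $l$ is incoming, we may for the
same reason continue its ray to future infinity. The field is then that of an
infinite light-like line, which is confined to the plane $n_l\cdot x=0$ and acts
through Eq.~(\ref{eik}). It creates no pairs. If $i$ and $j$ are both outgoing,
both charm fields lie behind this plane and the phases cancel.

Only one configuration is left, up to $1\leftrightarrow2$, charge conjugation and
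complex conjugation. Gluon~1 splits into an energetic $c$ and a soft $\bar c$, the
$\bar c$ crosses the field of parton~2, and its line ends on an outgoing leg.

Let $P$ and $P'$ be the partons that leave the hard process along this leg in the
amplitude and in the conjugate amplitude. There are two ways to end the soft line:
\begin{itemize}
\item it crosses the cut and is emitted in the conjugate amplitude,
$P'\to P+\bar c$;
\item it is absorbed in the amplitude, $P+\bar c\to P'$.
\end{itemize}
The end point is later than the point of emission on leg~1, so both terms contain
the same on-shell soft propagator. They differ by the sign of the eikonal
denominator, $\pm2p_j\cdot k$, and by the parton in the final state. Their sum is
the first term times the weight
\begin{equation}
{\cal O}(P)-{\cal O}(P'),
\label{weight}
\end{equation}
where ${\cal O}$ counts the observed particles. This vanishes on the recoiling
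leg, so $j=3$. The possible hard processes are
\begin{center}
\begin{tabular}{cccc}
case & amplitude & conjugate amplitude & $(P,P')$\\ \hline
A & $c\,b\to c\,b$ & $g\,b\to g\,b$ & $(c,g)$\\
B & $c\,g\to g\,c$ & $g\,g\to\bar c\,c$ & $(g,\bar c)$
\end{tabular}
\end{center}
with $b=q,\bar q,g$ and leg~3 listed first in the final state. Case A enters the
$c$ spectrum with weight $+1$. Case B enters the $\bar c$ spectrum with weight
$-1$, and its charge conjugate gives the same contribution to the $c$ spectrum.

To evaluate the soft integral, choose $p_{1,2}=E_{1,2}\,n_{1,2}$ and
$p_3=p_Tn_3$, with $n_{1,2}=(1,0,0,\pm1)$ and $n_3=(1,1,0,0)$. The antiquark has
on-shell momenta $q$ before and $k$ after the scattering, and
$\kappa=n_2\cdot q=n_2\cdot k$. With ${\bf k}'={\bf k}-\kappa\,{\bf e}_x$ for the
transverse components, the two eikonal denominators are
\begin{equation}
2p_1\cdot q=\frac{2E_1}{\kappa}\,({\bf q}^2+m^2),\qquad
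2p_3\cdot k=\frac{p_T}{\kappa}\,({\bf k}'^2+m^2).
\end{equation}
The spin sum of the soft line is
$(\slashed q-m)\slashed n_2(\slashed k-m)/(2\kappa)$. Its terms odd in $m$ drop
out of the trace. The vertices at its ends annihilate $\slashed n_1$ on the left
and $\slashed n_3$ on the right, so we may replace $q$ by $q-\kappa n_1/2$ and $k$
by $k-\kappa n_3$. Both vectors are orthogonal to $n_2$, and only their transverse
parts survive. After dropping a term that is odd under reflection in the
scattering plane, the spin sum becomes
\begin{equation}
\slashed p_2\,\frac{{\bf q}\cdot{\bf k}'+m^2}{2\kappa E_2}.
\end{equation}
The phase space is $d\kappa\,d^2k/(16\pi^3\kappa)$ and $s=4E_1E_2$. With
$\tilde w$ the Fourier transform of $w$, the coefficient of $\slashed p_2$ is
\begin{align}
I[w]&=\frac{1}{4\pi s\,p_T}\int_0^\infty\! d\kappa
\int\frac{d^2k\,d^2q}{(2\pi)^4}\,\tilde w({\bf k}-{\bf q})\,
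\frac{{\bf q}\cdot{\bf k}'+m^2}{({\bf q}^2+m^2)({\bf k}'^2+m^2)}\nonumber\\
&=\frac{m^2}{16\pi^3s\,p_T}\int_0^\infty\! d\kappa\int d^2r\,
e^{-i\kappa r_x}\,w(r)\big[K_0^2(mr)+K_1^2(mr)\big]\nonumber\\
&=\frac{m}{8\pi^2s\,p_T}\int_0^\infty\! dx\;w(x/m)\big[K_0^2(x)+K_1^2(x)\big].
\label{I}
\end{align}
In the last step we used $\int_0^\infty d\kappa\,J_0(\kappa r)=1/r$. At small $x$
the bracket has a term $1/x^2$ but no term $1/x$. Dimensional regularization
therefore removes the divergence without producing a pole, and we may use the
analytic continuation of the Mellin transform
\begin{equation}
\int_0^\infty\! dx\,x^{\delta}\big[K_0^2+K_1^2\big]
=\frac{2\delta}{\delta-1}\,\frac{\sqrt\pi}{4}\,
\frac{\Gamma^3\big(\frac{1+\delta}2\big)}{\Gamma\big(1+\frac\delta2\big)}
=-\frac{\pi^2}{2}\,\delta+O(\delta^2).
\end{equation}
It gives $I[1]=0$, which by Sec.~\ref{sec:odd} holds for all $\ep$. The
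infrared-divergent constant in Eq.~(\ref{eik}) thus drops out, while the logarithm
leaves
\begin{equation}
I=-i\as\,G\,\frac{m}{8s\,p_T},\qquad G=\T_k\cdot\T_2 ,
\label{Ires}
\end{equation}
where $\T_k$ is the charge of the soft antiquark.

We write the remaining tree-level factor as $-16g^6\,h(s,t,u)\,\av{1}$, with
$g^2=4\pi\as$. It is the spin- and color-summed interference of emission from
legs 1 and 3, with the two eikonal denominators removed, the soft spin sum
replaced by $\slashed p_2$, and the weight (\ref{weight}) included. The symbol
$\av{O}$ denotes its color factor when an operator $O$ is inserted in the
amplitude between the splitting $g\to c\bar c$ and the hard process. The linear
NNLO term of the summed squared matrix element is then $Y+Y^*$, where
\begin{equation}
Y=2i\as\,g^6\,\frac{m}{s\,p_T}\,h\,\av{G}.
\label{Y}
\end{equation}
Unpolarized tree-level traces and color factors are real, and the first-order
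part of $w$ is imaginary. Hence $Y$ is purely imaginary for all $\ep$, and
$Y+Y^*=0$. This completes the derivation of Eq.~(\ref{zero}).

\subsection{The logarithm at N$^3$LO}
\label{sec:log}

Since $Y$ itself is not zero, a second phase can turn it into a real contribution.
At N$^3$LO there are three integrations beyond the Born process. By
Sec.~\ref{sec:odd}, the regions that can give a linear term are
\begin{itemize}
\item[(a)] the two-loop soft factor with one hard integration;
\item[(b)] the same with one hard-collinear integration;
\item[(c)] the same with one collinear integration;
\item[(d)] one soft and one collinear integration, linked by a Glauber loop;
\item[(e)] three soft integrations, including graphs with closed charm loops.
\end{itemize}
Counterterms multiply lower-order linear terms, which vanish for all $\ep$.

The argument of Sec.~\ref{sec:soft} did not depend on the number of outgoing legs.
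The soft factor in (a)--(c) is therefore imaginary, and the third integration
contributes only through its own imaginary part. Hard real emission has none. A
collinear integration has none either, since it describes a tree-level splitting
or the virtual fluctuation of a single on-shell parton, and no propagator passes
through zero.

In (d), the soft line must end on an outgoing leg to supply the third direction.
It can then be put on shell as in Sec.~\ref{sec:soft}. The two longitudinal
Glauber integrations give $i$ times a real transverse integral, as in
Eq.~(14) of Ref.~\cite{BHJNS}, and the remaining denominators have fixed signs.
So (c) and (d) cancel against their complex conjugates.

A rapidity pole in the real part of (e) would have nothing to cancel against, so
there is no rapidity logarithm. The real part of (e) is thus a pure power
$m^{1-6\ep}$. Relative to it, (a) scales as $\lambda^{2\ep}$ and (b) as
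$\lambda^{\ep}$. The poles of (a) and (b) therefore determine the logarithm, and
we now calculate them.

\paragraph{Hard region.}
Let $H=\T_c\cdot\T_2$, where $\T_c$ is the charge of the energetic incoming charm
quark. We apply Eq.~(\ref{catani}) to both hard amplitudes. In the amplitude, $H$
acts after the soft scattering $G$. In the conjugate amplitude, $\T_1\cdot\T_2$
acts on the incoming gluon. By cyclicity of the color trace and
$\T_1=\T_c+\T_k$, it is equivalent to $H+G$ acting before $G$. The effect is to
replace $G$ in Eq.~(\ref{Y}) by $(i\as/2\ep)\,\lambda^{2\ep}\,\Phi_{\rm h}$, with
\begin{equation}
\Phi_{\rm h}=2\big([H,G]-G^2\big)+\tfrac12\,(C_F-C_A+C_{P'}-C_P)\,G .
\label{Phih}
\end{equation}

\paragraph{Hard-collinear region.}
This integration is scaleless except on the two legs where the soft line ends. On
leg~1 the soft antiquark is emitted before the collision. The virtual correction
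is then spacelike, and no real-emission denominator changes sign, so there is no
phase.

On the outgoing leg, the soft antiquark acts as a massless parton moving opposite
to that leg. Put $\omega=2p_j\cdot k\sim m\,p_T$. An imaginary part arises only
from the on-shell scattering of $P+\bar c(k)$ into two partons of squared
invariant mass $\sigma=\omega$. This occurs in two places. One is the absorption
term with real emission, where the propagator of $P$, divided by its Born value,
is
\begin{equation}
\frac{-\omega}{\sigma-\omega+i0}
={\rm P}\frac{\omega}{\omega-\sigma}+i\pi\omega\,\delta(\sigma-\omega).
\label{pole}
\end{equation}
The other is the timelike virtual correction to $P'\to P+\bar c$. By the optical
theorem, these two imaginary parts are the same two-body integral with opposite
signs. They differ only in the final state. If the Born-level factor is normalized
to ${\cal O}(P')-{\cal O}(P)$, their sum is
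\begin{equation}
i\sum\int_0^1\! dz\,\rho(z)\,\big[{\cal O}_2(z)-{\cal O}(P)\big].
\label{rho}
\end{equation}
The sum runs over the two-parton states with momentum fractions $z$ and $1-z$,
$\rho$ is their density, and ${\cal O}_2$ is their weight. On the recoiling leg
the bracket is zero.

On leg~3, $\sigma$ is fixed, so poles arise only when one fraction, say $z$, goes
to zero. There are two singular limits. The first is forward Coulomb scattering,
$P+\bar c\to P+\bar c$. There ${\cal O}_2\to{\cal O}(P)$, and the pole cancels. The
second is $P+\bar c\to P'(p)+g(\ell)$, with $z$ the fraction of the gluon. There
the bracket tends to its Born value ${\cal O}(P')-{\cal O}(P)$.

We evaluate the second limit in the gauge $p\cdot\varepsilon(\ell)=0$. The only
singular graphs are emission from the soft line in the amplitude and emission from
the Wilson line, directed along $k$, in the conjugate amplitude. At
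$\sigma=\omega$ we have $\ell=k+zp+\ell_\perp$ and
$-\ell_\perp^2=2k\cdot\ell=z\omega$. The polarization sum gives the vector
$\xi=\sum\varepsilon^*(\varepsilon\cdot k)=\ell_\perp+2zp$. The absorption vertex
contains the projector $\slashed p$. Written for a soft quark, which is equivalent
by charge conjugation, the interference is
\begin{equation}
g^2\,\T_k\cdot\T_{P'}\,
\frac{\slashed p\,(\slashed k-\slashed\ell)\,\slashed\xi\,u(k)}{2(k\cdot\ell)^2}
=g^2\,\frac{\T_k\cdot\T_{P'}}{k\cdot\ell}\;\slashed p\,u(k).
\end{equation}
This is half of the eikonal value, because $\ell$ is not soft compared with $k$.
The phase space is $d\sigma\,dz\,(z\sigma/\mu^2)^{-\ep}/(16\pi^2)$, and with
Eq.~(\ref{pole}) we obtain
\begin{equation}
\rho(z)\to\frac{\as}{2}\,\T_k\cdot\T_{P'}
\Big(\frac{\mu^2}{\omega}\Big)^{\ep}z^{-1-\ep}.
\label{rholim}
\end{equation}
The $z$ integral gives $-1/\ep$. The weight $\omega^{-\ep}$ is real and preserves
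$I[1]=0$, so apart from its overall scale it changes the finite integral
(\ref{Ires}) only at $O(\ep)$. Since $\T_{P'}=\T_P+\T_k$, this region replaces $G$
by $(i\as/2\ep)\,\lambda^{\ep}\,\Phi_{\rm hc}$, with
\begin{equation}
\Phi_{\rm hc}=-\tfrac12\,(C_F+C_{P'}-C_P)\,G .
\label{Phihc}
\end{equation}

\paragraph{Sum of the regions.}
Both poles are simple. By (ii), region (e) must cancel them at $\lambda=1$, which
leaves
\begin{equation}
\frac1\ep\Big[\Phi_{\rm h}\,(\lambda^{2\ep}-1)
+\Phi_{\rm hc}\,(\lambda^{\ep}-1)\Big]\;\to\;\Gamma\ln\lambda
\end{equation}
plus terms independent of $\lambda$. Here
\begin{equation}
\Gamma=2\Phi_{\rm h}+\Phi_{\rm hc}=4[H,G]-4G^2+\gamma\,G,\qquad
\gamma_{\rm A}=-\frac{C_A}2,\quad \gamma_{\rm B}=C_F-\frac{3C_A}2 .
\label{Gamma}
\end{equation}
We insert this in Eq.~(\ref{Y}), add the complex conjugate, and divide by
$16\pi s^2$ and by the number of initial spin and color states. The result is
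Eq.~(\ref{main}) with
\begin{equation}
F_{gb}=\frac{1}{8N_b\,s}\sum h\,\av{\Gamma},\qquad N_q=N_{\bar q}=3,\quad N_g=8.
\label{F}
\end{equation}
For $b=q,\bar q$ only case A occurs. For $b=g$ the sum runs over cases A and B and
over the choice of the radiating gluon.

\subsection{Spin and color factors}
\label{sec:color}

The functions $h$ follow from the five-parton helicity amplitudes \cite{MP}. For a
soft antiquark these behave as $\sum_iR_i/\av{ik}$, or as the parity conjugate.
The numerator of the interference is linear in $k$, and we need it at $k=p_2$.
Thus the required factor is $-su\sum{\cal A}_1{\cal A}_3^*$, with
${\cal A}_i=R_i/\av{i2}$. Parity conjugation doubles the helicity sum. We use the
four-point identities
\begin{equation}
\frac1{\av{ij}\av{jl}\av{ln}\av{ni}}=X\,s_{il},\qquad |X|=\frac1{|stu|},\qquad
\frac{\av{14}\av{32}}{\av{12}\av{34}}=-\frac us ,
\end{equation}
where $X$ does not depend on the ordering and $(s_{12},s_{13},s_{14})=(s,t,u)$.
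We write $\ca$, $\cb$ and $\cd$ for the fundamental generators that carry the
colors of gluon~1, of gluon~2 and of the outgoing gluon, normalized to $T_F=1/2$.

With three gluons, of which gluon $j$ has negative helicity, the amplitude is
\begin{equation}
(\sqrt2g)^3\av{cj}^3\av{kj}\sum_\pi
\frac{t^{\pi_1}t^{\pi_2}t^{\pi_3}}
{\av{c\pi_1}\av{\pi_1\pi_2}\av{\pi_2\pi_3}\av{\pi_3k}\av{kc}} .
\end{equation}
In case A the quark is leg~3, and $j=2$ or $4$. Omitting $(\sqrt2g)^3X$, one finds
${\cal A}_1=\cM\av{3j}^3\av{1j}/\av{12}$ and
${\cal A}_3=-\cN\av{3j}^4/\av{32}$. The color tensors $\cM$ and $\cN$ are listed
below, and the two helicities contribute $u^3$ and $-s^3$. In case B the quark is
leg~4 and only $j=2$ contributes, with ${\cal A}_1=\cM\av{42}^3$ and
${\cal A}_3=\cN\av{42}^3$.

For a light quark or antiquark with generators $T^e$, the amplitude is
\begin{equation}
(\sqrt2g)^3\frac{\av{j3}^2}{\av{24}\av{3k}}
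\sum_{i=2,4,k}\T_i^a\,\frac{\av{i3}}{\av{i1}\av{31}}\;(\ce\otimes T^e),
\qquad j=2,4,
\end{equation}
with all charges taken as outgoing and $\ce=t^e$. Here
$({\cal A}_1,{\cal A}_3)=(\cM,\cN/u)$ times the common factor
$(\sqrt2g)^3\av{j3}^2/(\av{24}\av{21}\av{31})$. Including the weight $-1$ in case
B, we obtain
\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{c|ccc}
 & $h$ & $\cM$ & $\cN$\\ \hline
A, $q$ or $\bar q$ & $(s^2+u^2)/t^2$ & $\ce\ca\otimes T^e$
 & $\ce\otimes(u\,T^eT^a+s\,T^aT^e)$\\
A, $g$ & $-(s^3-u^3)/(su\,t^2)$ & $(s\,\cb\cd+u\,\cd\cb)\,\ca$
 & $u[\cd,[\cb,\ca]]+s[\cb,[\cd,\ca]]$\\
B & $t/(su)$ & $(s\,\cb\cd+t\,\cd\cb)\,\ca$ & $(u\,\cb\ca+t\,\ca\cb)\,\cd$
\end{tabular}
\end{center}

The color factors are $\av O=\tr(\cN^\dagger\cM[O])$, summed over all colors, where
$\cM[O]$ is $\cM$ with $O$ inserted. The charge $\T_c^e$ multiplies the splitting
matrix $\ca$ by $\ce$ from the left, and $\T_k^e$ multiplies it by $-\ce$ from the
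right. The Fierz identity gives $[H,G]\,\ca=-\frac14\,{\bf 1}\otimes T^a$.

For a light quark $\av1=(7s-2u)/3$ and $G^2=\frac29-\frac76G$. For a light
antiquark $\av1=(2s-7u)/3$ and $G^2=\frac29-\frac13G$. In both cases $\av G$
follows from $\tr(t^at^bt^ct^d)\tr(t^at^bt^dt^c)=-1/3$.

If parton~2 is a gluon, $\T_2^e$ replaces $\cb$ by $[\ce,\cb]$. With $v=u$ in case
A and $v=t$ in case B,
\begin{align}
\cM[G]&=\frac s2\big[\cb\tr(\cd\ca)-\tr(\cb\cd\ca)\big]
-\frac v2\,\cd\tr(\cb\ca),\nonumber\\
\cM\big[[H,G]\big]&=-\frac s4\,[\ca,\cb]\,\cd-\frac v4\,\cd\,[\ca,\cb],\\
\cM[G^2]&=\frac s4\big[3\tr(\cb\cd\ca)+\cb\cd\ca-\cd\ca\cb\big]
+\frac v4\big[3\,\cd\tr(\cb\ca)+\cd\cb\ca-\cd\ca\cb\big].\nonumber
\end{align}
The contractions $\tr(\cN^\dagger W)$ of the structures $W$ that occur are
\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{c|cc}
$W$ & A, $g$ & B\\ \hline
$\cb\cd\ca$ & $9s$ & $(t-8u)/9$\\
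$\cd\cb\ca$ & $9u$ & $(u+10t)/9$\\
$\cd\ca\cb$ & $9t$ & $(t+10u)/9$\\
$\ca\cb\cd$ & $9u$ & $(64t-8u)/9$\\
$\cb\ca\cd$ & $9t$ & $(64u-8t)/9$\\
$\cb\tr(\cd\ca)$ & $-6u$ & $(8u-t)/3$\\
$\cd\tr(\cb\ca)$ & $-6s$ & $-8s/3$\\
$\tr(\cb\cd\ca)$ & $0$ & $(7t-2u)/3$
\end{tabular}
\end{center}
With $\gamma_{\rm A}=-3/2$ and $\gamma_{\rm B}=-19/6$ we find
\begin{center}
\small
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{c|cccc}
 & $\av G$ & $\av{[H,G]}$ & $\av{G^2}$ & $\av\Gamma$\\ \hline
A, $q$ & $\frac13(s+u)$ & $\frac1{12}(s-8u)$ & $\frac1{54}(7s-29u)$
 & $-\frac1{54}(37s+55u)$\\
A, $\bar q$ & $\frac13(s+u)$ & $\frac1{12}(s-8u)$ & $\frac1{27}(s-17u)$
 & $-\frac1{54}(17s+35u)$\\
A, $g$ & $0$ & $-\frac94(s-u)(s+2u)$ & $\frac92(s^2+u^2)$ & $-9s(3s+u)$\\
B & $\frac53su$ & $\frac14(s+2u)(9s+u)$ & $\frac12(s^2+u^2)$
 & $\frac1{18}s(126s+247u)$
\end{tabular}
\end{center}
Inserting the last column in Eq.~(\ref{F}) gives Eqs.~(\ref{Fgq}) and (\ref{Fgg}).

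\subsection{Checks and size of the correction}

Three checks test different parts of the calculation.

First, the Coulomb endpoint of $\rho$ has the form (\ref{rholim}) with
$\T_k\cdot\T_P$ in place of $\T_k\cdot\T_{P'}$. The two residues add up to
$C_{P'}-C_P$. The virtual correction to the splitting of $P'$ into $P$ and a soft
quark must then have the phase $(i\as/2\ep)(C_{P'}-C_P)$. For a quark turning into
a gluon this function is known. Its double pole is
$(\as/2\pi)(C_F-C_A)(-\omega-i0)^{-\ep}/\ep^2$ \cite{LNSW}, which has exactly this
phase.

Second, let $|t|\ll s$ and replace parton~2 by a classical source, so that $H$ and
$G$ commute. The hard scattering is then eikonal as well, and the interference is
proportional to
\begin{equation}
\exp\big\{i\as\big[H\ln r_c^2+G\ln r_{\bar c}^2-(H+G)\ln r_g^2\big]\big\}.
\end{equation}
The distances from the source are $r_c,r_g\sim1/p_T$ and $r_{\bar c}\sim1/m$. The
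soft logarithm $i\as G\ln(m^2r_{\bar c}^2)$ is thus multiplied by
$i\as G\ln(p_T^2/m^2)$. This reproduces the term $-4G^2$ in Eq.~(\ref{Gamma})
without using the cancellation of poles.

Third, at the formal point $s=0$ both hard amplitudes in the $gg$ channel reduce
to $s$-channel exchange. The operators (\ref{catani}) then become numbers, and
$\av\Gamma$ must be proportional to $\av G$, which is zero there. The last two
rows of the table satisfy this condition.

The contribution to the $D$-meson spectrum at transverse momentum $P_T$ is
\begin{equation}
\frac{d\sigma^{\rm lin}_D}{dP_T^2\,dy}
=\sum_{a,b}\int dx_1\,dx_2\,\frac{dz}{z^2}\,f_a(x_1)f_b(x_2)\,D_c^D(z)\;
s\,\delta(s+t+u)\,\frac{d\hat\sigma^{\rm lin}_{ab}}{dt}\bigg|_{\log},
\label{had}
\end{equation}
where $p_T=P_T/z$, the $f_a$ are the PDFs, and $D_c^D$ is the charm fragmentation
function. The predictions of Refs.~\cite{KKSS,FONLL,HP,CGMP} contain terms of
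order $\as^5$ only through leading-power resummation, modified by functions of
$m^2$. For $p_T\gg m$, Eq.~(\ref{had}) can therefore be added to them without
double counting. For the average of $D$ and $\overline D$ used in
Ref.~\cite{KKSS}, $F_{gq}$ and $F_{g\bar q}$ are both replaced by
$-(s^2+u^2)(3s+5u)/(144\,s\,t^2)$.

To indicate the size, take $t=u=-s/2$. Then $F_{gg}=-7285/1152\approx-6.3$, while
the quark coefficients are smaller than $0.04$ in magnitude. The Born cross
section for $gg\to c\bar c$ at this point is $(7/48)\,\pi\as^2/s^2$, and the ratio
of Eq.~(\ref{main}) to it is
\begin{equation}
-136\;\as^3\,\frac{m}{p_T}\,\ln\frac{p_T^2}{m^2}.
\end{equation}
For $m=1.5$~GeV this is $-0.18$ at $p_T=20$~GeV with $\as=0.15$, and $-0.03$ at
$p_T=100$~GeV with $\as=0.12$. The corresponding values of $m^2/p_T^2$ are $0.006$
and $0.0002$. These numbers give only the order of magnitude. The Born term is
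just one part of the cross section at large $p_T$, so the relative effect on the
full spectrum is smaller. Also, the logarithm is not large enough for the unknown
constant to be negligible.

\section{Conclusions}

We have studied how the inclusive charm spectrum in hadron collisions approaches
its massless limit. Corrections linear in $m/p_T$ are absent through NNLO. At NNLO
this is so only because the relevant soft contribution is imaginary. One order
higher, a second Coulomb phase makes it real and gives
Eqs.~(\ref{main})--(\ref{Fgg}). The error of the ZM-VFNS, and of general-mass
schemes matched at NLO or NNLO, is therefore linear in $m/p_T$ rather than
quadratic. Equation~(\ref{had}) supplies the logarithmic part of its first term.
The same formulas apply to bottom production.

The derivation rests on the expansion by regions and on mass factorization, as
specified in Sec.~2. The non-logarithmic N$^3$LO term needs the finite part of a
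three-loop soft function and remains to be calculated. So do the higher-order
logarithms and the corresponding correction for an intrinsic charm component of
the proton.

\end{document}
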